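\documentclass[conference]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bussproofs}
\usepackage{hyperref}

\newcommand{\Sa}{\Rightarrow}
\newcommand{\SF}{\mathbf{S5}}
\newcommand{\BiInt}{\mathbf{BiInt}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\lf}{\mathtt{l}}
\newcommand{\rt}{\mathtt{r}}
\newcommand{\ctx}[1]{\mathcal{C}(#1)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{Cut-restriction: one formula at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many sequent calculi that lack cut-elimination remain complete when only analytic cuts are allowed. Ciabattoni, Lang and Ramanayake proved this for all class~2 standard calculi by extending Gentzen's reductions. We give a short proof of their theorem. Each step removes one formula from a proof and brings in no new one. To do so, we cut on all the other formulas and let their positions determine the side on which the unwanted formula is deemed to stand. No cut is permuted and no formula occurrence is traced. The argument is syntactic and constructive, and it shows that the consistency hypothesis of the theorem is redundant.
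\end{abstract}

\section{Introduction}

Most uses of cut-elimination rest on the \emph{subformula property}: a provable sequent can be proved using its own subformulas only. This property survives in the presence of \emph{analytic cuts}~\cite{Smu68}, whose cut formula is a subformula of their conclusion. The distinction matters for calculi such as those of the modal logic $\SF$ and of bi-intuitionistic logic, where some cuts cannot be eliminated but analytic ones suffice. Such calculi are said to have the \emph{analytic cut property}.

The property is usually established by building a countermodel for the logic at hand, as in~\cite{KowOno17,OnoSano,MLS26}. Lahav and Avron~\cite{LahAvr13} characterised the subformula property semantically for a wide family of calculi; their criterion then has to be verified for the calculus of interest. On the syntactic side, Takano~\cite{Tak92} treated $\SF$ and related logics. Following case studies in~\cite{CLR22}, Ciabattoni, Lang and Ramanayake~\cite{CLR23} obtained a general theorem, which gives the analytic cut property for all \emph{class~2 standard calculi}. They have since extended their method, \emph{cut-restriction}, to tense logic~\cite{CLR25}.

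To our knowledge, the proof in~\cite{CLR23} is the only one available for the general theorem. It is an induction on the degree and rank of a cut, with seven reductions. The hardest of these preprocesses the proof, traces the cut formula through both premises, substitutes into the traced parts and reassembles the results. Substitution can destroy the analyticity of other cuts, so the degree, rank and position of the non-analytic cuts must be controlled throughout.

This paper contributes the following.
\begin{itemize}
\item We prove the theorem of~\cite{CLR23} in full, by an explicit proof transformation, from four short lemmas. Permutation reductions, ancestors, substitution, preprocessing and the bookkeeping of degrees and ranks all disappear.
\item We show that consistency, a hypothesis in~\cite{CLR23}, follows from the other hypotheses.
\end{itemize}

\smallskip
\subsubsection*{Where the simplification comes from}
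There are two changes. First, we measure a proof by the number of distinct formulas in it, subformulas included. A reduction may then create any number of new cuts, analytic or not, provided that one formula $C$ disappears and no new formula appears.

Second, we use this freedom to cut on \emph{all} the remaining formulas. This leaves us with sequents that assign a side to every formula except $C$. We give a rule, read off from the proof, that assigns a side to $C$ as well. A cut on $C$ is then handled by keeping the premise that agrees with the assignment.

Several ingredients are borrowed. The framework and the use of inversion come from~\cite{CLR23}. So do the notions of critical inference and distribution, and the insight that the contexts of critical inferences can stand in for the cut formula; these build in turn on~\cite{Tak92}. Our outer induction is in the spirit of Kowalski and Ono's proof that the subformula property implies the analytic cut property~\cite{KowOno17}. Assigning a side to $C$ is a syntactic counterpart of extending a partial valuation, as done in~\cite{LahAvr13} and, formula by formula for calculi without context restrictions, in~\cite{LahZoh19}. What we add is the assignment of Def.~\ref{def:side} and the induction that exploits it (Lemma~\ref{lem:removal}). No result from the literature is assumed in the proof.

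\smallskip
Sec.~\ref{sec:example} shows the method on an $\SF$ proof. Secs.~\ref{sec:calculi} and~\ref{sec:conditions} recall the calculi and the hypotheses. Sec.~\ref{sec:main} derives the theorem from a Reduction Lemma, which is proved in Sec.~\ref{sec:proof}. Consequences are drawn in Sec.~\ref{sec:applications}.

\section{A worked example}\label{sec:example}

The calculus $\SF$ adds to the classical rules
\[
\frac{\Gamma,A\Sa\Delta}{\Gamma,\Box A\Sa\Delta}\;(T)
\qquad
\frac{\Box\Gamma\Sa A,\Box\Delta}{\Box\Gamma\Sa\Box A,\Box\Delta}\;(5)
\]
Put $C=\Box(p\lor q)$ and consider the following proof, in which the cut-free proofs of the top sequents are omitted.
\begin{prooftree}
\AxiomC{$\Box p\Sa p\lor q$}
\RightLabel{$(5)$}
\UnaryInfC{$\Box p\Sa C$}
\RightLabel{$(\lnot\rt)$}
\UnaryInfC{$\Sa\lnot\Box p,C$}
\RightLabel{$(5)$}
\UnaryInfC{$\Sa\Box\lnot\Box p,C$}
\AxiomC{$p\lor q\Sa p,q$}
\RightLabel{$(T)$}
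\UnaryInfC{$C\Sa p,q$}
\RightLabel{cut}
\BinaryInfC{$\Sa\Box\lnot\Box p,p,q$}
\end{prooftree}
The cut is not analytic. It cannot be moved above the lower $(5)$, because $p$ and $q$ are not boxed.

Let $G$ consist of the six formulas of the proof other than $C$. With cuts on $G$ available, it is enough to prove each sequent $\D$ that extends the endsequent and has every member of $G$ on exactly one side. We think of $C$ as standing on the right of $\D$, unless $\D$ would then include $\Box p\Sa C$, the sequent in which $C$ is introduced on the right. In that case we think of $C$ as standing on the left. Thus $C$ takes the side of $\Box p$. We now climb the proof along sequents that agree with this assignment.

If $\Box p$ is on the left, we reach $C\Sa p,q$, where $C$ is principal. Depending on the side of $p\lor q$, the sequent $\D$ is a weakening of $p\lor q\Sa p,q$ or of $\Box p\Sa p\lor q$.

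If $\Box p$ is on the right, we reach the lower $(5)$. To imitate it we must discard the unboxed formulas of $\D$. But $\Box p$ survives, so \emph{the side of $C$ does not change} and we can keep climbing. Imitating $(\lnot\rt)$ then leads to a weakening of $\Box p\Sa\Box p$.

With idle cuts and weakenings left out, the result is:
\begin{center}
\small
\def\defaultHypSeparation{\hskip 4pt}
\AxiomC{$\Box p\Sa\Box p$}
\UnaryInfC{$\Sa\lnot\Box p,\Box p$}
\UnaryInfC{$\Sa\Box\lnot\Box p,\Box p$}
\AxiomC{$\Box p\Sa p\lor q$}
\AxiomC{$p\lor q\Sa p,q$}
\BinaryInfC{$\Box p\Sa p,q$}
\BinaryInfC{$\Sa\Box\lnot\Box p,p,q$}
\DisplayProof
\end{center}
The cut on $p\lor q$ is not analytic. However, the proof has one formula fewer than before, and the next round removes $p\lor q$.

\section{Standard Calculi}\label{sec:calculi}

The setting is that of~\cite{CLR23}. Formulas are built from variables and connectives of finite arity, constants included. We write $C^\circ$ for a formula with outermost connective $\circ$. An \emph{$\ell$-formula} is a formula $A$ with a label, $\lf A$ or $\rt A$, indicating the left or right of the sequent arrow. A bar swaps labels, so $\overline{\lf A}=\rt A$ and $\overline{\rt A}=\lf A$, and it acts elementwise on sets.

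A \emph{sequent} is a finite multiset of $\ell$-formulas, and a comma denotes multiset union. Finite sets of $\ell$-formulas are also regarded as sequents. Inclusion always ignores multiplicities: $\Gamma\subseteq\Delta$, read ``$\Delta$ includes $\Gamma$'', means that each element of $\Gamma$ occurs in $\Delta$.

\begin{definition}[simple rules]
A \emph{simple left rule} $\RR$ for $\circ$ is given by a number $M\geq0$, a set $\Lambda(\RR)$ of tuples $(\lf C^\circ,\Lambda_1,\ldots,\Lambda_M)$, and a set $\ctx{\RR}$ of $\ell$-formulas. Each $\Lambda_m$ is a sequent of labelled proper subformulas of $C^\circ$. Every $\lf C^\circ$ heads at least one tuple, and both sets are closed under uniform substitution. A \emph{simple right rule} has $\rt C^\circ$ in place of $\lf C^\circ$. The instances of $\RR$ are the \emph{logical inferences}
\[
\frac{\Delta,\Lambda_1\quad\cdots\quad\Delta,\Lambda_M}{\Delta,P}
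\]
with $(P,\Lambda_1,\ldots,\Lambda_M)\in\Lambda(\RR)$ and $\Delta\subseteq\ctx{\RR}$. Here $P$ is \emph{principal}, the members of the $\Lambda_m$ are \emph{auxiliary}, and $\Delta$ is the \emph{context}.
\end{definition}

\begin{definition}[standard calculus]
A \emph{standard calculus} has one simple left rule $(\circ\lf)$ and one simple right rule $(\circ\rt)$ for each connective $\circ$, the \emph{initial sequents} $\lf x,\rt x$ for variables $x$, and the \emph{structural rules} of weakening, contraction and (multi)cut:
\[
\frac{\Gamma}{\Gamma,\Delta}
\qquad
\frac{\Gamma}{\Gamma^*}
\qquad
\frac{\Gamma,\{\rt C\}^p\quad\Delta,\{\lf C\}^q}{\Gamma,\Delta}
\]
Here $\Gamma^*$ arises from $\Gamma$ by deleting some repetitions, and $p,q\geq1$ are multiplicities.
\end{definition}

A \emph{deduction from $\Omega$} is a finite tree of inferences starting from initial sequents and members of $\Omega$. It is a \emph{proof} if $\Omega=\emptyset$.

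\begin{definition}[analytic cut]
A cut on $C$ is \emph{analytic} if $C$ is a subformula of a formula in its conclusion. A proof with no other cuts is \emph{locally analytic}. The \emph{analytic cut property} says that locally analytic proofs exist for all provable sequents.
\end{definition}

We need some additional terminology. A set $G$ of formulas is \emph{closed} if it is finite and contains all subformulas of its members. A sequent or $\ell$-formula is \emph{over $G$} if, labels aside, its formulas belong to $G$. A \emph{$G$-proof} is a proof all of whose sequents are over $G$; its cuts need not be analytic. We write $\vdash_G\Gamma$ if $\Gamma$ has a $G$-proof. By contraction and weakening, $\vdash_G\Gamma$ implies $\vdash_G\Delta$ for every sequent $\Delta\supseteq\Gamma$ over $G$.

\begin{fact}\label{fact:sub}
Let $G$ be closed. If the endsequent of a proof is over $G$, and each cut is analytic or on a member of $G$, then the proof is a $G$-proof.
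\end{fact}
\noindent Indeed, in such a proof, being over $G$ passes from the conclusion of each inference to its premises.

\section{Sufficient Conditions}\label{sec:conditions}

The following conditions on a standard calculus are those of~\cite[Sec.~IV]{CLR23}.

\begin{definition}[basic conditions]\mbox{}
\begin{itemize}
\item \emph{Consistency}: the empty sequent is unprovable.
\item \emph{Axiom expansion}: each sequent $\lf A,\rt A$ is provable without cut.
\item \emph{Principal case reductions}: for any two tuples $(\lf C^\circ,\Lambda_1,\ldots,\Lambda_M)$ of $(\circ\lf)$ and $(\rt C^\circ,\Sigma_1,\ldots,\Sigma_N)$ of $(\circ\rt)$, the structural rules alone yield a deduction of the empty sequent from the $\Lambda_m$ and the $\Sigma_n$.
\end{itemize}
\end{definition}

\begin{definition}[invertibility]
A connective $\circ$ is \emph{left-invertible} if, given a tuple $(\lf C^\circ,\Lambda_1,\ldots,\Lambda_M)$ of $(\circ\lf)$ and a proof $\beta$ of $\Gamma,\lf C^\circ$, each $\Gamma,\Lambda_m$ has a proof $\beta_m$ with two properties. If $\beta$ has no cuts, neither has $\beta_m$. If $\beta$ is locally analytic, each cut of $\beta_m$ is analytic or on a proper subformula of $C^\circ$. Exchanging $\lf$ and $\rt$ defines \emph{right-invertible}.
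\end{definition}

\begin{definition}[substitution properties]
A connective $\circ$ has one of the properties below if the corresponding implication holds for all formulas $C^\circ$ and all simple rules $\RR$ of the calculus.
\begin{itemize}
\item \emph{Leftable}: if $\lf C^\circ\in\ctx{\RR}$, then $\ctx{\RR}$ contains every $\ell$-formula.
\item \emph{Weakly leftable}: if $\lf C^\circ\in\ctx{\RR}$, then $\ctx{\circ\rt}\subseteq\ctx{\RR}$.
\item \emph{Inverse rightable}: if $\rt C^\circ\in\ctx{\RR}$, then $\overline{\ctx{\circ\rt}}\subseteq\ctx{\RR}$.
\end{itemize}
Exchanging $\lf$ and $\rt$ defines \emph{rightable}, \emph{weakly rightable} and \emph{inverse leftable}.
\end{definition}

\begin{example}
In $\SF$ only $(5)$ restricts its context, and $\ctx{5}=\overline{\ctx{5}}$ is the set of boxed $\ell$-formulas. So $\Box$ is weakly leftable and inverse rightable, while the other connectives are leftable and rightable.
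\end{example}

\section{Cut-restriction}\label{sec:main}

\begin{definition}[class 2 calculus~\cite{CLR23}]\label{def:class}
A standard calculus is \emph{class~2} if it meets the three basic conditions and each connective falls under one of these cases:
\begin{enumerate}
\item left-invertible and right-invertible;
\item leftable and weakly rightable;
\item rightable and weakly leftable;
\item weakly leftable and inverse rightable;
\item weakly rightable and inverse leftable.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
In a class~2 standard calculus, each provable sequent has a locally analytic proof. This remains true if consistency is omitted from Def.~\ref{def:class}.
\end{theorem}

Until the end of Sec.~\ref{sec:proof}, fix a standard calculus that satisfies Def.~\ref{def:class} except possibly for consistency. The following lemma is proved in the next section.

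\begin{lemma}[Reduction Lemma]\label{lem:reduction}
Let $G$ and $G\cup\{C\}$ be closed, with $C\notin G$, and let $\Gamma$ be a sequent over $G$. If $\Gamma,\rt C$ and $\Gamma,\lf C$ have locally analytic proofs, then $\vdash_G\Gamma$.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Any proof is an $F$-proof for some closed $F$. We show that its endsequent $\Gamma$ has a locally analytic proof by induction on $|F|$, with a side induction on the height of the proof.

By the side induction hypothesis, the premises of the last inference, if there are any, have locally analytic proofs. We are done unless that inference is a non-analytic cut, say on $C$. In that case weakening and contraction give locally analytic proofs of $\Gamma,\rt C$ and $\Gamma,\lf C$. Let $G$ consist of the subformulas of $\Gamma$ and the proper subformulas of $C$. Both $G$ and $G\cup\{C\}$ are closed subsets of $F$, and $C\notin G$ because the cut is not analytic. Lemma~\ref{lem:reduction} gives $\vdash_G\Gamma$. As $|G|<|F|$, the main induction hypothesis applies.
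\end{proof}

\section{Proof of the Reduction Lemma}\label{sec:proof}

Fix $G$, $C$ and $\Gamma$ as in the lemma, and put $F=G\cup\{C\}$. Every proper subformula of a member of $F$ lies in $G$. Hence \emph{whenever a principal formula is over $F$, its auxiliary formulas are over $G$}.

In Def.~\ref{def:class}, case 2 implies case 5 and case 3 implies case 4. Swapping the two labels throughout the calculus preserves our hypotheses and turns case 5 into case 4. So we may assume that $C$ is a variable, or that its outermost connective falls under case 1 or case 4.

\subsection*{(A) Distributions}

A \emph{distribution} of a set $H$ of formulas is a set consisting of exactly one of $\lf A$ and $\rt A$ for each $A\in H$.

\begin{fact}\label{fact:structural}
A distribution of $H$ includes no initial sequent. If it includes the conclusion of a structural inference whose premises are over $H$, then it includes a premise.
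\end{fact}
\noindent For weakening and contraction, the conclusion includes the premise. For a cut on $A$, choose the premise according to the label that the distribution gives to $A$.

From now on, $\D$ and $\E$ range over distributions of $G$.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $\Delta$ be a sequent over $G$. If $\vdash_G\D$ for all $\D\supseteq\Delta$, then $\vdash_G\Delta$.
\end{lemma}
\begin{proof}
Use induction on the number of $A\in G$ such that neither $\lf A$ nor $\rt A$ is in $\Delta$. If there is such an $A$, the induction hypothesis gives $\vdash_G\Delta,\rt A$ and $\vdash_G\Delta,\lf A$; cut and contract. If there is none, either $\Delta$ is a distribution of $G$ up to repetitions, or it includes a pair $\lf A,\rt A$. Use the assumption in the first case, and axiom expansion with Fact~\ref{fact:sub} in the second.
\end{proof}

The next lemma is our only use of principal case reductions. Its conclusion is a form of Avron and Lev's coherence condition~\cite{AvrLev01}.

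\begin{lemma}[Principal Lemma]\label{lem:principal}
Let $C=C^\circ$, and let $(\lf C,\Lambda_1,\ldots,\Lambda_M)$ and $(\rt C,\Sigma_1,\ldots,\Sigma_N)$ be tuples of $(\circ\lf)$ and $(\circ\rt)$. Then every $\D$ includes some $\Lambda_m$ or some $\Sigma_n$.
\end{lemma}
\begin{proof}
Extend $\D$ to a distribution $\D'$ of all formulas. Take the structural deduction of the empty sequent from the $\Lambda_m$ and $\Sigma_n$. Its root is included in $\D'$. By Fact~\ref{fact:structural} we can climb to a leaf included in $\D'$, and this leaf is not an initial sequent. So it is some $\Lambda_m$ or $\Sigma_n$. Being over $G$, it is included in $\D$.
\end{proof}

\subsection*{(B) Invertible connectives}

Let $C=C^\circ$ with $\circ$ left- and right-invertible, and choose any two tuples as in Lemma~\ref{lem:principal}. Invert the two given locally analytic proofs. By Fact~\ref{fact:sub} this yields $\vdash_G\Gamma,\Lambda_m$ and $\vdash_G\Gamma,\Sigma_n$ for all $m$ and $n$. By Lemma~\ref{lem:principal}, each $\D\supseteq\Gamma$ includes one of these sequents, so $\vdash_G\D$. Lemma~\ref{lem:split} gives $\vdash_G\Gamma$.

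\subsection*{(C) Variables and the remaining connectives}

Now let $C$ be a variable, or let $C=C^\circ$ with $\circ$ weakly leftable and inverse rightable.

\begin{definition}[the side of $C$]\label{def:side}
A logical inference is \emph{critical for $\D$} if its principal formula is $\rt C$ and its conclusion is included in $\D\cup\{\rt C\}$. For an $F$-proof $\beta$, define a distribution of $F$ by
\[
\D^\beta=
\begin{cases}
\D\cup\{\lf C\}&\text{if $\beta$ has an inference critical for $\D$,}\\
\D\cup\{\rt C\}&\text{otherwise.}
\end{cases}
\]
\end{definition}

The substitution properties are used only to show that this choice respects contexts.

\begin{lemma}[Context Lemma]\label{lem:context}
Let $\beta$ be an $F$-proof and $\RR$ a simple rule of the calculus. If $\D\cap\ctx{\RR}\subseteq\E$, then $\D^\beta\cap\ctx{\RR}\subseteq\E^\beta$.
\end{lemma}
\begin{proof}
Only $\lf C$ and $\rt C$ need checking. If $C$ is a variable, no inference is critical, so $\D^\beta$ and $\E^\beta$ both contain $\rt C$. Otherwise put $\K=\ctx{\circ\rt}$. An inference with principal formula $\rt C$ has its context in $\K$. Whether it is critical for a distribution $\D_1$ of $G$ therefore depends only on $\D_1\cap\K$, and does so monotonically. Thus for all distributions $\D_1,\D_2$ of $G$,
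\begin{equation}\label{eq:mono}
\D_1\cap\K\subseteq\D_2\text{ and }\lf C\in\D_1^\beta
\quad\text{imply}\quad\lf C\in\D_2^\beta.
\end{equation}

Suppose $\lf C\in\D^\beta\cap\ctx{\RR}$. As $\circ$ is weakly leftable, $\K\subseteq\ctx{\RR}$. Hence $\D\cap\K\subseteq\E$, and \eqref{eq:mono} gives $\lf C\in\E^\beta$.

Suppose $\rt C\in\D^\beta\cap\ctx{\RR}$. As $\circ$ is inverse rightable, $\overline{\K}\subseteq\ctx{\RR}$. It follows that $\E\cap\K\subseteq\D$: if $Q\in\E\cap\K$ were not in $\D$, then $\overline{Q}\in\D\cap\ctx{\RR}\subseteq\E$, and $\E$ would contain both $Q$ and $\overline{Q}$. Since $\lf C\notin\D^\beta$, \eqref{eq:mono} gives $\lf C\notin\E^\beta$. That is, $\rt C\in\E^\beta$.
\end{proof}

\begin{lemma}[Removal Lemma]\label{lem:removal}
If a sequent $\Pi$ occurs in an $F$-proof $\beta$ and $\Pi\subseteq\D^\beta$, then $\vdash_G\D$.
\end{lemma}
\begin{proof}
We argue for all $\D$ at once, by induction on the height of $\beta$, with a side induction on the height of the subproof ending in the given occurrence of $\Pi$.

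By Fact~\ref{fact:structural}, $\Pi$ is not an initial sequent. If it is the conclusion of a structural inference, then $\D^\beta$ includes a premise and the side induction hypothesis applies. So let $\Pi=\Delta,P$ be obtained by a simple rule $\RR$ from the premises $\Delta,\Lambda_m$ ($1\leq m\leq M$).

\smallskip
\textbf{(a) $P$ is over $G$.} Then $P\in\D$. Put $\Theta=\D\cap\ctx{\RR}$. For any $m$ and any $\E\supseteq\Theta,\Lambda_m$, Lemma~\ref{lem:context} gives
\[
\Delta\subseteq\D^\beta\cap\ctx{\RR}\subseteq\E^\beta .
\]
So $\E^\beta$ includes the premise $\Delta,\Lambda_m$, and $\vdash_G\E$ by the side induction hypothesis. Lemma~\ref{lem:split} now yields $\vdash_G\Theta,\Lambda_m$ for every $m$. Applying $\RR$ with context $\Theta$, we get $\vdash_G\Theta,P$ and hence $\vdash_G\D$.

\smallskip
\textbf{(b) $P=\rt C$.} Then $\Pi\subseteq\D^\beta=\D\cup\{\rt C\}$, so this very inference is critical for $\D$. By Def.~\ref{def:side} we get $\lf C\in\D^\beta$, a contradiction. This case does not arise.

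\smallskip
\textbf{(c) $P=\lf C$.} Then $\lf C\in\D^\beta$, so $\beta$ has an inference critical for $\D$. Choose an uppermost one, with conclusion $\Delta',\rt C$ and premises $\Delta',\Sigma_n$ ($1\leq n\leq N$). By Lemma~\ref{lem:principal}, $\D$ includes some $\Lambda_m$ or some $\Sigma_n$.

If $\Lambda_m\subseteq\D$, then $\D^\beta$ includes the premise $\Delta,\Lambda_m$, and the side induction hypothesis applies.

If $\Sigma_n\subseteq\D$, let $\gamma$ be the subproof of $\beta$ ending in the premise $\Delta',\Sigma_n$. By our choice, $\gamma$ has no inference critical for $\D$. Hence $\D^\gamma=\D\cup\{\rt C\}$. This set includes $\Sigma_n$, and it includes $\Delta'$ because the chosen inference is critical for $\D$. As $\gamma$ has smaller height than $\beta$, the main induction hypothesis gives $\vdash_G\D$.
\end{proof}

To finish, note that the given proofs of $\Gamma,\rt C$ and $\Gamma,\lf C$ are $F$-proofs by Fact~\ref{fact:sub}. A cut and a contraction combine them into an $F$-proof $\beta$ of $\Gamma$. Lemma~\ref{lem:removal} with $\Pi=\Gamma$ shows that $\vdash_G\D$ for all $\D\supseteq\Gamma$, and Lemma~\ref{lem:split} gives $\vdash_G\Gamma$. The Reduction Lemma, and with it Thm.~\ref{thm:main}, is proved.\qed

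\begin{remark}
The argument is a recursive construction of the new proof. It never asks whether a sequent is provable, since $\D^\beta$ is computed by inspecting the finitely many inferences of $\beta$. We therefore obtain an algorithm whenever the rules, the axiom expansions and the inversions are given effectively, as they also need to be for the algorithm of~\cite{CLR23}.
\end{remark}

\section{Consequences of the Main Theorem}\label{sec:applications}

In~\cite{CLR23}, consistency supplies a formula to substitute for a variable that is cut. Here such a variable is just placed on the right by Def.~\ref{def:side}, and consistency becomes a corollary, as it is for Gentzen.

\begin{corollary}
A standard calculus that satisfies the other requirements of Def.~\ref{def:class} is consistent.
\end{corollary}
\begin{proof}
Otherwise, by Thm.~\ref{thm:main} and Fact~\ref{fact:sub}, the empty sequent has a proof consisting of empty sequents. But a topmost sequent of a proof is either initial or the conclusion of a logical inference without premises, so it is not empty.
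\end{proof}

Since no hypothesis has been added, the applications in~\cite[Sec.~VII]{CLR23} carry over. The calculi shown there to be class~2 are $\SF$, multi-modal $\SF$, the bi-intuitionistic calculus $\BiInt$, the intuitionistic modal calculus $\mathbf{G4}$, and its extension $\BiInt^{\SF}$ by coimplication.

\section{Conclusions}

We have proved the cut-restriction theorem by removing formulas from a proof one at a time. Each hypothesis is used in exactly one place: axiom expansion in Lemma~\ref{lem:split}, principal case reductions in Lemma~\ref{lem:principal}, invertibility in step (B), and the substitution properties in Lemma~\ref{lem:context}.

The construction pays for its brevity by cutting on every available formula, even where no cut is needed. It therefore does not reprove the separate result of~\cite[Sec.~VIII]{CLR23} that stronger hypotheses yield cut-elimination.

\textit{Future work.} It would be useful to split on a formula only when its side is actually consulted, and to see whether this recovers cut-elimination. Another question is whether Def.~\ref{def:side} can be adapted to rules that modify their contexts, such as the tense rules treated in~\cite{CLR25}.

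\end{document}
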